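\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\LCS}{LCS}
\renewcommand*{\Pr}{\mathbf{Pr}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\up}{\mathsf{u}}
\newcommand*{\dn}{\mathsf{d}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cE}{\mathcal{E}}

\title{Common subsequences, gaps and slow convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the length of the longest common subsequence of two independent random $n$-letter words over a $k$-letter alphabet, and let $\gamma=\lim \E L_n/n$ be the Chv\'atal--Sankoff constant. Bukh and Cox conjectured that the deficit $\gamma n-\E L_n$ has order $n^{1/3}$. We prove that it grows polynomially: for every sufficiently large fixed $k$, the deficit is at least $n^c$ for all large $n$, where $c>0$ is an absolute constant. For every $k\geq 2$, we show that it is at least logarithmic on average. To our knowledge, the deficit was not previously known to be unbounded for any $k$.

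The polynomial bound comes from a multiscale analysis of the cost of planting matches along an optimal alignment. It uses no assumption on the curvature of the limit shape.
\end{abstract}

\section{Introduction}

\paragraph{The rate of convergence.}
We write $\len W$ for the length of a word $W$, and $\LCS(V,W)$ for the length of a longest common subsequence of $V$ and $W$. Fix $k\geq 2$, and let $L_n$ be the LCS of two independent uniformly random words in $[k]^n$. Chv\'atal and Sankoff~\cite{CS} observed that $\E L_n$ is superadditive. So $\E L_n/n$ tends to a constant $\gamma=\gamma_k$, and the \emph{deficit}
\[
	D_n=\gamma n-\E L_n
\]
is non-negative. They also showed that $\gamma<1$. Alexander~\cite{Alexander} proved that $D_n=O(\sqrt{n\log n})$.

The order of $D_n$ is the first of the open problems listed by Bukh and Cox~\cite{BC}; see also~\cite{BPSW}. They solved the version in which one word is periodic. There the deficit is bounded, except at finitely many ratios of the two lengths, where it has order $\sqrt n$. For two random words, their simulations led them to conjecture that $D_n=\Theta(n^{1/3})$. We are not aware of any earlier result that excludes $D_n=O(1)$.

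Our main result is a polynomial lower bound.

\begin{theorem}\label{thm:main}
There are absolute constants $k_0$, $T$ and $c>0$, with $T$ a power of two, such that for every fixed $k\geq k_0$ and all sufficiently large $\ell$,
\[
	\E L_{T\ell}-T\,\E L_\ell\geq \ell^{c}.
\]
In particular, $\gamma\ell-\E L_\ell\geq \ell^c/T$.
\end{theorem}

The second statement follows from the first because $\E L_{T\ell}\leq\gamma T\ell$. Bukh and Cox phrase their conjecture in terms of the gain $\Delta(2n)$ from aligning two words of length $2n$ as wholes rather than half by half. Since $\E\Delta(2n)=\E L_{2n}-2\E L_n$, Theorem~\ref{thm:main} shows that the expected gain is polynomially large for at least one of any $\log_2T$ consecutive dyadic scales.

Theorem~\ref{thm:main} falls short of the conjecture. The exponent $c$ is far smaller than $1/3$, and $k_0$ is large. For small alphabets, including the binary one, we prove only the following.

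\begin{theorem}\label{thm:log}
For every $k\geq2$,
\[
	\frac1n\sum_{i\leq n}D_i\geq\frac{1-\gamma}{6}\log_k n-O(1).
\]
\end{theorem}

\paragraph{Earlier work.}
Lower bounds on $\Var L_n$, such as those of Lember and Matzinger~\cite{LM} for biased letters, do not give lower bounds on $D_n$. Fluctuations caused by one word alone can affect all alignments equally, and then nothing is gained by choosing among alignments. The periodic case shows this: a linear variance and a bounded deficit occur together~\cite{BC}.

The closest results concern first-passage percolation with independent weights. Newman and Piza~\cite{NP} proved a logarithmic lower bound on the variance in the plane, and a polynomial one in directions where the limit shape is curved. Nakajima~\cite{Nakajima} showed that the analogue of $D_n$ diverges. In our problem the matches are far from independent, and we have no quantitative information about curvature.

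We estimate probabilities by modifying an optimal path and counting preimages. This technique is classical; see van den Berg and Kesten~\cite{vdBK}, and~\cite{LM} for random modifications of words. A different multiscale argument, for upper bounds on fluctuations, appears in the work of Basu, Sidoravicius and Sly~\cite{BSS}. The proof of Theorem~\ref{thm:log} combines the orthogonality method of Wehr and Aizenman~\cite{WA} with a shift like the one used by Benjamini, Kalai and Schramm~\cite{BKS}.

\paragraph{Gaps and moves.}
The \emph{gap} of a stretch of the first word is the amount by which an alignment must fall short of the optimum if it uses mostly different letters of that stretch. If the deficit is small, then gaps are small.

A gap can be enlarged by inserting letters that the optimal alignment can use. Over a large alphabet, a rival alignment can use only a few of them. So gaps would be large if we could insert many such letters without much distorting the probability measure. We try to construct such \emph{moves} one scale at a time, doubling their size whenever possible.

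At a scale where the doubling stalls, undoing a move maps a set of words to a substantially larger set. We undo moves at many scales to the right of a random point. By making moves on the left as compensation, we show that the alignment stays optimal on each side of the point. This produces more piecewise optimal alignments than exist, since such an alignment is determined by the two words and a single position.

\medskip

Section~\ref{sec:gaps} relates the deficit to gaps, and Section~\ref{sec:moves} constructs the moves. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:log} in Section~\ref{sec:log}; the latter section can be read on its own. Section~\ref{sec:remarks} contains some remarks. Apart from standard concentration inequalities, the proof of Theorem~\ref{thm:main} uses two published results: Alexander's bound, and the theorem of Kiwi, Loebl and Matou\v{s}ek~\cite{KLM} that $\gamma_k\sqrt k\to2$ as $k\to\infty$.

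\section{Gaps}\label{sec:gaps}

\subsection{Parameters and padded words}
Lemma~\ref{lem:regular} below supplies an absolute constant $c_0\leq1$; put $b=c_0/20$. Choose
\[
	A,\quad 1/\delta,\quad 1/\eta,\quad K,\quad 1/\eps,\quad T,\quad k,\quad \ell
\]
in this order, each sufficiently large in terms of its predecessors. We take $1/\delta$ to be an integer, $K$ a multiple of $5$, and $T$ a power of two. Let $m$ be a multiple of $4/\delta$ between $A\log K$ and $2A\log K$. All of these except $k$ and $\ell$ are absolute constants. Logarithms are natural, $o(\cdot)$ refers to $\ell\to\infty$, and $C_K$ denotes constants that depend only on $K$ and its predecessors. Set
\[
	n=T\ell,\qquad J=\Bigl\lfloor\frac{\log n}{12\log 3K}\Bigr\rfloor,\qquad S=\lfloor\eps J\rfloor,\qquad M=m2^S,\qquad M'=\lceil M/\eps\rceil .
\]
Since $2^{S/2}\geq \ell^c$ for an absolute constant $c>0$, it suffices to derive a contradiction from the assumption
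\begin{equation}\label{eq:hyp}
	\E L_n-T\,\E L_\ell\leq 2^{S/2},
\end{equation}
which we make until the end of Section~\ref{sec:proof}.

To make room for insertions, we pad the first word. Let $Y\in[k]^n$ be uniform. Let $X\in[2k]^{2n}$ be independent of $Y$, and call the letters exceeding $k$ \emph{blank}. Write $X^\circ$ for $X$ with its blanks deleted. We choose $X$ with probability $P(X)$ proportional to
\[
	\exp\bigl(-|\len X^\circ-n-M'|/M\bigr).
\]
Given the positions of the blanks, $X^\circ$ is uniform. The coefficients $\binom{2n}{t}$ are asymptotically equal for $|t-n|\leq n^{1/4}$, and $M'=o(n^{1/4})$. Hence
\begin{equation}\label{eq:P}
	P(X)\leq n(2k)^{-2n}\qquad\text{and}\qquad \Pr[n\leq\len X^\circ\leq n+2M']\geq1-\eps .
\end{equation}
Changing $t$ letters of $X$ changes $P(X)$ by a factor of at most $e^{t/M}$.

Positions in $X$ are \emph{rows}, and positions in $Y$ are \emph{columns}. Put $r=n^{2/3}$ and $N=\lceil n^{1/3}\rceil$, and divide the rows into $N$ \emph{blocks} of $(2+o(1))r$ consecutive rows each. An \emph{interval} $(p,p']$ consists of the blocks numbered $p+1,\dots,p'$.

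\subsection{Chains and steps}
A \emph{chain} is a set of cells $(i,j)$ with $X_i=Y_j$ that increases strictly in both coordinates. Its \emph{weight} is the sum of $1+2^{-i}$ over its rows $i$. Chains with different sets of rows have different weights, and a heavier chain has at least as many cells as a lighter one. A chain is \emph{greedy} if each cell lies in the first possible column after the previous cell.

With $Y$ regarded as fixed, a \emph{configuration} is a pair $x=(X,\pi)$ in which $\pi$ is a greedy chain. We write $P(x)=P(X)$. For $0\le p<N$, the \emph{pin} $c_p$ is the last column that $\pi$ uses in the first $p$ blocks, or $0$ if there is none; also $c_N=n$. The \emph{restriction} $x_I$ of $x$ to $I=(p,p']$ consists of the letters and cells in the rows of $I$, together with $c_p$ and $c_{p'}$.

We say that $x$ is \emph{optimal on $I$} if its cells in $I$ form a heaviest chain among those with rows in $I$ and columns in $(c_p,c_{p'}]$. It is \emph{optimal} if it is optimal on $(0,N]$. Optimality on an interval implies optimality on its subintervals. Given the letters in $I$ and the two pins, at most one restriction is optimal on $I$. Each word $X$ has exactly one optimal configuration, and for it $|\pi|=\LCS(X,Y)$. Thus $P$ is also a probability measure on optimal configurations.

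\begin{defn}
A \emph{step} replaces a blank in some row $i$ by a letter of $[k]$, and adds to $\pi$ a cell in row $i$. The new cell must lie between two cells of the same block, and the new chain must be greedy.
\end{defn}

Steps do not change the pins. \emph{A step preserves optimality on every interval}: deleting the cell in row $i$, if there is one, from a chain for the new word leaves a chain for the old word.

Put $\tau=rk^{-0.65}$. A set of rows is \emph{far on $I$} from $x=(X,\pi)$ if it contains at most $\tau$ rows of $\pi$ in each block of $I$. The \emph{gap} is
\[
	g(x;I)=\min\bigl\{|\pi|-|\pi'| : \pi'\text{ is a chain whose set of rows is far on }I\bigr\}.
\]
It is non-decreasing in $I$, and it lies in $[0,n]$ if $x$ is optimal. Suppose that $y'$ is obtained from $y$ by steps in a set $U$ of rows. Let $F$ be the set of rows of a chain that attains $g(y';I)$. Then
\begin{equation}\label{eq:gap}
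	g(y';I)-|U|\ \leq\ g(y;I)\ \leq\ g(y';I)-|U|+|U\cap F|.
\end{equation}
For the first inequality, use the minimizer for $y$ as a chain for $y'$. For the second, delete the rows of $U$ from the minimizer for $y'$.

\subsection{Typical words}
A block is \emph{rich} in a configuration if it contains at most $18r/\sqrt k$ cells of $\pi$ and admits at least $c_0r\sqrt k$ different steps.

\begin{lemma}\label{lem:regular}
There is an absolute constant $c_0>0$ such that, with probability $1-o(1)$, the optimal configuration $(X,\pi)$ has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every block is rich, and has $(1+o(1))r$ non-blank letters.
\item\label{R2} If a chain $\pi'$ with $|\pi'|\geq|\pi|-\sqrt n$ shares no cell with $\pi$ in some block, then it shares at most $\tau-1$ rows with $\pi$ in that block.
\end{enumerate}
\end{lemma}
We call such a configuration \emph{regular}.
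\begin{proof}
By \eqref{eq:P}, we may take $X$ to be uniform, provided that the failure probabilities are $o(1/n)$. Below, $C$ denotes absolute constants. The count of non-blank letters follows from Chernoff's bound.

For uniform words $U,V$ we have $\E\LCS(U,V)\leq\frac\gamma2(\len U+\len V)$, by symmetry and superadditivity. By Azuma's inequality and a first moment bound, we may assume that all contiguous subwords $U$ of $X^\circ$ and $V$ of $Y$ satisfy
\begin{equation}\label{eq:sub}
\begin{aligned}
	\LCS(U,V)&\leq\tfrac\gamma2(\len U+\len V)+n^{0.55},\\
	\LCS(U,V)&\leq3\sqrt{\len U\len V/k}+\log^2n .
\end{aligned}
\end{equation}
By Alexander's bound we may also assume that $|\pi|\geq\frac\gamma2(\len X^\circ+n)-Cn^{0.55}$.

Let $\pi'$ be a chain with $|\pi'|\geq|\pi|-\sqrt n$. Suppose that it has $t$ cells in a given block, and that they span $h$ columns. Apply the first line of \eqref{eq:sub} before and after the block, and the second line to the block. This gives
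\[
	\tfrac\gamma2(r+h)-o(r)\leq t\leq3\sqrt{rh/k}+o(r).
\]
As $\gamma\geq1/\sqrt k$ by~\cite{KLM}, it follows that $h\leq35r$ and $r/(3\sqrt k)\leq t\leq18r/\sqrt k$.

\textit{Property \ref{R2}.} In at least half of the shared rows, the same one of the two chains is on the left. Any $t'$ such rows give increasing sequences $i_a$, $j_a$, $j'_a$ with $j_a<j'_a$ and $X_{i_a}=Y_{j_a}=Y_{j'_a}$. For fixed sequences these equalities have probability at most $k^{-2t'}$. The number of choices is at most $Cn^2\binom{3r}{t'}\binom{35r}{t'}^2$. So we may assume that $t'\leq Crk^{-2/3}$, and $2Crk^{-2/3}\le\tau-1$ for large $k$.

\textit{Richness.} Let $w=\lfloor\omega\sqrt k\rfloor$ for a small absolute constant $\omega>0$. The $t$ cells of $\pi$ in the block have $2t-2$ increments, counting rows and columns. The number of such cell patterns in which $a=\lceil t/2\rceil$ increments are at most $w$ is bounded by
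\[
	Cn^2\,4^t\,w^a\binom{38r}{2t-2-a}\leq Cn^2\,(C\sqrt\omega\,k)^t .
\]
Each pattern is a chain with probability at most $k^{-t}$. So for small $\omega$ we may assume that fewer than $t/2$ increments are at most $w$.

Call a row deficient if the next $w$ rows contain fewer than $w/3$ blanks. Call a column deficient if the next $w$ columns contain fewer than $w/2$ distinct letters. For large $k$ each of these events has probability at most $k^{-2}$, and it depends on only $w$ consecutive letters. So we may assume that every $35r$ consecutive rows, or columns, include at most $r/k$ deficient ones.

Hence at least $t/4$ cells lie in a row and a column that are not deficient, and are followed in the block by two increments exceeding $w$. After each such cell we may put any letter of the next $w$ columns into any blank among the next $w$ rows. This is a step, and so there are at least $tw^2/24\geq c_0r\sqrt k$ steps.
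\end{proof}

\begin{lemma}\label{lem:glue}
Let $y$ be obtained from a regular configuration by doing or undoing at most one step in each block. Suppose that $y$ is optimal on two overlapping intervals $I$ and $I'$, but not on $I\cup I'$. Then $g(y;I\cap I')\leq0$.
\end{lemma}
\begin{proof}
Let $\pi_y$ be the chain of $y$. Take a heavier chain on $I\cup I'$, and extend it by $\pi_y$ to a chain $\pi'$ on all rows. Suppose that $\pi'$ and $\pi_y$ shared a cell in $I\cap I'$. By optimality on $I$ and on $I'$, the chain $\pi'$ would be no heavier than $\pi_y$ on either side of that cell, which is impossible.

So they share no cell there. Delete from $\pi'$ the cells in the at most $N$ modified rows. What remains is a chain for the regular configuration, within $2N\leq\sqrt n$ of the optimum. By \ref{R2}, the rows of $\pi'$ are far on $I\cap I'$ from $y$. Finally, $|\pi'|\geq|\pi_y|$.
\end{proof}

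\subsection{A small deficit forces small gaps}
Put $R_0=3\lceil n^{1/12}\rceil$ and $R_j=(3K)^jR_0$, so that $R_J\leq4n^{1/6}$. Let the \emph{root} $v_J$ be a uniformly random interval of $R_J$ blocks, independent of the words. From now on $x$ denotes the random optimal configuration, except where it serves as a dummy variable.

\begin{lemma}\label{lem:small}
We have $\Pr[g(x;v_J)\geq2^{S-1}]\leq8\eps$.
\end{lemma}
\begin{proof}
Condition on the positions of the blanks, and assume that $n\leq\len X^\circ\leq n+2M'$. Number the rows as in $X^\circ$, and append $\ell$ fresh letters to $Y$. The $t$'th \emph{box}, for $1\le t\le T$, consists of the rows in $((t-1)\ell,t\ell]$. Let $\lambda_t(a,a')$ be the LCS of this box with the columns in $((t-1)\ell+a,\ t\ell+a']$, and put
\[
	Q_t(h)=\lambda_t(0,0)+\lambda_t(h,h)-\lambda_t(0,h)-\lambda_t(h,0).
\]
Call the box \emph{$h$-separated} if no longest chain for $\lambda_t(0,0)$ shares a cell with a longest chain for $\lambda_t(h,h)$. If it is not $h$-separated, then exchanging tails at a shared cell gives $Q_t(h)\leq0$.

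Every box is $\ell$-separated. Let $h\geq1$ be the least integer for which a box is $h$-separated with probability at least $1-\eps$. We have $Q_t(0)=0$ and $|Q_t(h)-Q_t(h-1)|\leq4$, and so $\Pr[Q_t(h)\leq4]\geq\eps$. The odd-numbered boxes give independent events. Since $T$ is large, with probability at least $1-\eps$ there are $t_1\leq\eps T$ and $t_2\geq(1-\eps)T$ with $Q_{t_1}(h),Q_{t_2}(h)\leq4$.

Form three chains by concatenating longest chains in the boxes. The chain $\pi_1$ uses shift $0$ throughout. The chain $\pi_2$ passes from shift $0$ to shift $h$ in box $t_1$, and returns in box $t_2$. The chain $\pi_3$ passes from shift $h$ to shift $0$ in box $t_1$, and returns in box $t_2$. Let $L$ and $L'$ be the LCS of the first $n$ rows with the columns in $(0,n]$ and in $(h,n+h]$, respectively. Then $|\pi_3|\leq L'$, and so
\[
	L-|\pi_2|\leq\Bigl(L-\sum_t\lambda_t(0,0)\Bigr)+\Bigl(L'-\sum_t\lambda_t(h,h)\Bigr)+8 .
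\]
Both brackets are non-negative, and each has mean at most $2^{S/2}$ by \eqref{eq:hyp}. The first one equals $L-|\pi_1|$.

Deleting a random letter of a word $U$ decreases $\LCS(U,Y)$ with probability at most $\LCS(U,Y)/\len U$. By \eqref{eq:sub}, it follows that $\E(|\pi|-L)\leq8M'/\sqrt k$. As $k$ and $\ell$ are large, Markov's inequality shows that both $|\pi|-|\pi_1|$ and $|\pi|-|\pi_2|$ are less than $2^{S-1}$, except with probability $\eps$.

Consider an $h$-separated box between $t_1$ and $t_2$. In it, $\pi$ cannot meet $\pi_1$, then $\pi_2$, and then $\pi_1$ again. Otherwise we could reroute $\pi_1$ along $\pi$ and obtain a longest chain that meets $\pi_2$. The same holds with $\pi_1$ and $\pi_2$ exchanged. So the box can be cut into two parts, in each of which $\pi$ avoids one of the two chains. The root is much shorter than a box. Except with probability $3\eps+o(1)$, it lies inside such a part, and then \ref{R2} gives $g(x;v_J)<2^{S-1}$. The exceptional probabilities add up to $6\eps+o(1)$.
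\end{proof}

\section{Moves}\label{sec:moves}

We grow a tree from the root. A \emph{node} of level $j$ is an interval of $R_j$ blocks. For $j\geq1$, its middle third is cut into $K$ nodes of level $j-1$, its \emph{children}. Let $v_J\supset v_{J-1}\supset\dots\supset v_0$ be a uniformly random branch, independent of the words. Put
\[
	z=k^{1/7},\qquad B=8/\eps,\qquad \eps_s=\eps2^{-s}.
\]

\subsection{Construction}
Fix a block. If it is rich in $x$, and $x'$ arises from $x$ by a step in this block, let $\beta(x,x')$ be $b$ divided by the number of such steps. Otherwise let $\beta(x,x')=0$. To undo a step, one chooses a cell of the chain and one of $k$ blanks. Therefore, for every $x'$ and every set $F$ that is far from $x'$ on the block,
\begin{equation}\label{eq:base}
	\sum_x\beta(x,x')\leq1,\qquad \sum_{x:\ \text{the new row is in }F}\beta(x,x')\leq\frac{\tau kb}{c_0r\sqrt k}\leq\frac1z .
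\end{equation}

For each node $v$ and each \emph{class} $s\in\{0,\dots,S\}$ we shall define a non-negative function $\kappa_{v,s}(x,x')$. Its arguments are restrictions to $v$ that are optimal on $v$. A pair with $\kappa_{v,s}(x,x')>0$ is a \emph{move}, and $U(x,x')$ denotes the set of rows in which $x$ and $x'$ differ. We write
\[
	\up_{v,s}(x)=\sum_{x'}\kappa_{v,s}(x,x'),\qquad \dn_{v,s}(x')=\sum_{x}\kappa_{v,s}(x,x')
\]
for the total weight of the moves that can be done and undone, respectively.

At level $0$, let $\kappa_{v,0}$ be the average of $\beta$ over the blocks in the middle third of $v$, and let $\kappa_{v,s}=0$ for $s\geq1$.

Now let $v$ have level $j+1$. A move in a child acts on restrictions to $v$, leaving everything outside that child unchanged. Let $\bar\kappa_s$ be the average of $\kappa_{c,s}$ over the children $c$, restricted to pairs that are optimal on $v$. Let $\bar\up_s(x)$ and $\bar\dn_s(x)$ be the averages of $\up_{c,s}(x_c)$ and $\dn_{c,s}(x_c)$. For $s\geq1$, define
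\[
	\nu_{v,s}(x,x')=\bigl(\bar\up_{s-1}(x)-\bar\up_s(x)\bigr)\bigl(1-\bar\dn_s(x')\bigr)\cdot\frac1{K^2}\sum_{c\neq c'}\kappa_{c,s-1}(x_c,x'_c)\,\kappa_{c',s-1}(x_{c'},x'_{c'}),
\]
where a term counts only if $x$ and $x'$ agree outside $c\cup c'$. Thus $\nu_{v,s}$ doubles the moves of class $s-1$, to the extent that there is room. Let
\[
	e_{j,s}=\E\sum_{x'}\nu_{v_{j+1},s}(x_{v_{j+1}},x'),
\]
the expectation being over the words and the branch. For all nodes $v$ of level $j+1$ at once, set
\[
	\kappa_{v,s}=\begin{cases}\bar\kappa_s+\nu_{v,s}&\text{if }s\geq1\text{ and }e_{j,s}\geq\eps_s,\\ \bar\kappa_s&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:moves}
The functions $\kappa_{v,s}$ have the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A move of class $s$ consists of $2^s$ steps in distinct blocks of the middle third of $v$.
\item\label{M2} $\dn_{v,s}\leq1$ and $b\geq\up_{v,0}\geq\up_{v,1}\geq\dotsb$. If all blocks of $v$ are rich, then $\up_{v,0}=b$.
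\item\label{M3} If $F$ is far on $v$ from $x'$, then $\sum_x\kappa_{v,s}(x,x')\,z^{|U(x,x')\cap F|}\leq B^{2^s}$.
\item\label{M4} $\sum_{j<J}\sum_{1\le s\le S}e_{j,s}\leq2\eps J$.
\item\label{M5} $\E\up_{v_j,S}\leq30\eps$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property \ref{M1} is clear by induction. Steps preserve optimality, and so the sum of $\bar\kappa_s(x,x')$ over $x'$ is exactly $\bar\up_s(x)$. The sum of $\nu_{v,s}$ over $x'$ is at most $\bar\up_{s-1}-\bar\up_s$, and its sum over $x$ is at most $1-\bar\dn_s$. This gives \ref{M2} by induction.

As $j$ grows, $\E\up_{v_j,s}$ increases by $e_{j,s}$ at the levels where $\nu$ is added, and it is unchanged at the others. It never exceeds $1$. Summing over $s$ bounds the left side of \ref{M4} by $S+J\sum_{s\ge1}\eps_s\leq2\eps J$. It also follows that $\nu$ is added to class $s$ at no more than $1/\eps_s$ levels.

We prove \ref{M3} with the stronger bound $B_s=B^{2^s}\eps_s/4$. We have $B_0=2$, and so \eqref{eq:base} covers $s=0$. Averaging over children does not increase the bound, and each addition of $\nu$ increases it by at most $B_{s-1}^2$. Since $B_{s-1}^2/\eps_s=B_s$, induction on $s$ finishes the proof.

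For \ref{M5}, consider a move of class $S$ from an optimal configuration $x$ to $x'$. Then $x'$ is optimal and $P(x)\leq eP(x')$. Suppose that $g(x';v_j)<2^{S-1}$, and let $F$ attain this gap. As $g(x;v_j)\geq0$, inequality \eqref{eq:gap} gives $|U\cap F|\geq2^{S-1}$. Summing first over $x$, and using \ref{M2}, \ref{M3} and Lemma~\ref{lem:small}, we obtain
\[
	\E\up_{v_j,S}\leq e\bigl(8\eps+B^{2^S}z^{-2^{S-1}}\bigr)\leq30\eps .\qedhere
\]
\end{proof}

\subsection{Plans}
Split the children of each node into five \emph{groups} of $K'=K/5$ consecutive children, numbered from left to right. For a group $G$, let $\up^G_s$ and $\dn^G_s$ be the averages over its children.

For each $j<J$, choose $\theta_j$ uniformly from $[b/2,b]$, independently of everything else. For a group $G$ of $v_{j+1}$, define its \emph{front}
\[
	s(G)=\min\{s:\up_s^G<\theta_j\}.
\]
Let $\mathcal Q$ be the set of numbers $(1+\eta)^tb^2/4$ that are at most $1/2$, where $t=0,1,\dotsc$.

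\begin{defn}
A \emph{plan} at level $j$ consists of an ordering $(G_0,G_+,G_-)$ of the groups $1,3,5$ of $v_{j+1}$, a number $q\in\mathcal Q$, and a choice of $s'\in\{s-1,s\}$, where $s=s(G_0)\geq1$. Writing $\sigma=2^s$ and $\sigma'=2^{s'}$, we require that
\begin{equation}\label{eq:plan}
	\dn_s^{G_-}\geq1-\eta,\qquad \up_s^{G_-}\leq q,\qquad \up_{s'}^{G_+}\geq(1-\eta)\,q^{\sigma'/\sigma}.
\end{equation}
\end{defn}

Informally, undoing a move of size $\sigma$ in $G_-$ gains a factor of $1/q$ in probability, while planting $\sigma$ matches in $G_+$ costs no more than that. The group $G_0$ only records the class, and we shall never modify it.

\begin{lemma}\label{lem:plans}
The expected number of levels $j<J$ without a plan is at most $J/10$.
\end{lemma}
\begin{proof}
Assume that $x$ is regular. Then $\up^G_0=b$, and so the front of $G$ exists and is positive unless $\up_S^G\geq b/2$. By \ref{M5}, this exception has probability $O(\eps)$ at each level.

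By \ref{M2}, given the words and the branch, the probability that $s(G)=s$ is at most $\frac2b(\up^G_{s-1}-\up^G_s)\leq\frac{10}b(\bar\up_{s-1}-\bar\up_s)$. It is zero unless $\bar\up_{s-1}\geq b/10$. If in addition $\bar\dn_s\leq1-\eta/5$, then
\[
	\sum_{x'}\nu_{v_{j+1},s}(x,x')\geq(\bar\up_{s-1}-\bar\up_s)\Bigl(\frac\eta5-\frac2K\Bigr)\Bigl(\frac{b^2}{100}-\frac1K\Bigr),
\]
because modifying two children changes $\bar\dn_s$ by at most $2/K$. So the probability that some group has $\bar\dn_{s(G)}\leq1-\eta/5$ is at most $C_K\sum_se_{j,s}$. By \ref{M4}, the expected number of levels at which either exception occurs is at most $C_K\eps J$.

At any other level, sort the groups $1,3,5$ by their fronts as $G',G_0,G''$, and put $s=s(G_0)$. All groups have $\dn^G_s\geq1-\eta$. Moreover, $\up_s^{G'}<b$ and $\up_{s-1}^{G''}\geq b/2$.

If $\up_s^{G'}\leq b^2/4$, take $G_-=G'$, $G_+=G''$, $q=b^2/4$ and $s'=s-1$. Otherwise, round $\up_s^{G'}$ up to $q\in\mathcal Q$ and take $s'=s$. Let $G_-$ be whichever of $G'$ and $G''$ has the smaller $\up_s$, and let $G_+$ be the other. In both cases \eqref{eq:plan} holds.
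\end{proof}

Where plans exist, select one by a fixed rule that does not look at the choice of $v_j$ in $v_{j+1}$. Call level $j$ \emph{active} if $v_j$ lies in group $2$ or $4$, with $G_+$ on its left and $G_-$ on its right. The expected number of levels for which this or its mirror image holds is at least $J/6$. The arguments below treat left and right alike. So we may assume that
\begin{equation}\label{eq:active}
	\text{the expected number of active levels is at least }J/12 .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Exchanges}
At each active level $j$, we make three random choices, independently given the data so far.
\begin{itemize}
\item The \emph{ups} are a list of $m'=(1+2\delta)m\sigma/\sigma'$ moves of class $s'$ that can be done in distinct children in $G_+$.
\item The \emph{downs} are a list of $m$ moves of class $s$ that can be undone in distinct children in $G_-$.
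\item The \emph{reserve} $\Gamma_j$ is chosen uniformly among $\lceil n^{1/24}\rceil$ fixed disjoint intervals in the left third of $v_{j+1}$, each of $\lceil n^{1/24}\rceil$ blocks.
\end{itemize}
Each list is chosen with probability proportional to the product of its $\kappa$-values. All these choices, over all levels, involve disjoint sets of blocks. So they can be carried out in any order, and Lemma~\ref{lem:glue} applies to the results when $x$ is regular. Let $I_j$ be the interval from the left end of $\Gamma_j$ to the right end of $G_+$.

To \emph{raise} an optimal configuration at level $j$, first do the ups. Then go through the blocks of $\Gamma_j$ in order, doing a uniformly random step in each, and stop as soon as
\begin{equation}\label{eq:target}
	g(\,\cdot\,;I_j)\geq(1+\delta)m\sigma .
\end{equation}
If \eqref{eq:target} holds right after the ups, no further steps are made. The raising \emph{fails} if the reserve runs out first.

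Consider a random operation that is defined on some set of configurations. Its \emph{load} is $\max_y\sum_x\Pr[x\mapsto y]$. Its \emph{weighted load} is defined in the same way, with an extra factor $P(x)/P(y)$ in each term. Both are submultiplicative under composition.

\begin{lemma}\label{lem:load}
Fix $Y$, the branch, a level $j$, its reserve, and the data $G_\pm,s,s',q$. Consider only configurations that satisfy \eqref{eq:plan}.
\begin{enumerate}[label=(\roman*)]
\item\label{load:down} The downs have load at most $q^{(1-\delta)m}$, and any initial segment of them has load at most $2^m$. The weighted loads are at most $e$ times larger.
\item\label{load:up} On optimal configurations in which the blocks of $\Gamma_j$ are rich, raising has weighted load at most $W=2e^2q^{-(1+3\delta)m}$. The runs that fail have weighted load at most $2^{-|\Gamma_j|}W$.
\end{enumerate}
\end{lemma}
\begin{proof}
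Suppose that $K'$ numbers in $[0,1]$ have mean $u$. Then the sum of the products of $t\le K'u$ of them, over ordered lists of distinct indices, is at least $(K'u-t)^t$. So the normalizing constants of the downs and of the ups are at least
\[
	\bigl(K'(1-2\eta)\bigr)^m\qquad\text{and}\qquad\bigl(K'(1-2\eta)q^{\sigma'/\sigma}\bigr)^{m'},
\]
respectively.

\textit{Part \ref{load:down}.} If $y$ can be reached by the downs, then $\up_s^{G_-}(y)\leq q+m/K'\leq(1+\eta)q$. The load is therefore at most $\bigl((1+\eta)q/(1-2\eta)\bigr)^m\leq q^{(1-\delta)m}$. For an initial segment, bounding every $\up$ and $\dn$ by $1$ gives $(1-2\eta)^{-m}$. At most $m\sigma\leq M$ letters change.

\textit{Part \ref{load:up}.} The ups change at most $2M$ letters. By \ref{M2}, their weighted load is at most
\[
	e^2(1-2\eta)^{-m'}q^{-(1+2\delta)m}\leq W/2 .
\]
Suppose that they lead to a configuration $y$ that violates \eqref{eq:target}, and let $F$ attain $g(y;I_j)$. The starting gap was non-negative. So by \eqref{eq:gap}, at least $\delta m\sigma$ of the new rows lie in $F$. By \ref{M3}, the total weight arriving at such a $y$ is at most
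\[
	W_0=\tfrac12W\,B^{2m\sigma}z^{-\delta m\sigma}.
\]

Put $\Lambda=8/b$, and abbreviate $g(\,\cdot\,;I_j)$ to $g$. We claim that the weight arriving at $y$ after $t$ steps in the reserve is at most $W_0\Lambda^{g(y)}2^{-t}$. This is true for $t=0$. A step from $y^-$ to $y$ has probability $\beta(y^-,y)/b$, and $P(y^-)\leq2P(y)$. By \eqref{eq:gap} and \eqref{eq:base},
\[
	\sum_{y^-}\frac2b\,\beta(y^-,y)\,\Lambda^{g(y^-)-g(y)}\leq\frac2b\Bigl(\frac1\Lambda+\frac1z\Bigr)\leq\frac12,
\]
and the claim follows by induction.

A step increases $g$ by at most $1$, and so $g(y)\leq2m\sigma$ throughout these runs. Since $k$ is large, $z^\delta\geq B^2\Lambda^2$, and hence $W_0\Lambda^{2m\sigma}\leq W/2$. Summing over $t\geq1$ gives the first bound, and taking $t=|\Gamma_j|$ gives the second.
\end{proof}

In applying Lemma~\ref{lem:load}, we must allow for the fact that the plan depends on the configuration. Fix $\theta_j$. There are at most $C_0=12|\mathcal Q|$ choices for $(G_0,G_+,G_-)$, $q$ and $s-s'$. Given these, $s$ can be read off from the final configuration, because no operation at any level touches $G_0$. So this dependence multiplies the load by at most $C_0$ per level. In particular, raising followed by the downs has weighted load at most
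\begin{equation}\label{eq:cheap}
	2e^3C_0\,q^{-4\delta m}\leq2e^3C_0\,(4/b^2)^{8\delta A\log K}\leq\sqrt K .
\end{equation}

\subsection{Bad sets of levels}
For a set $\cB$ of active levels, let $x^{\cB}$ be the result of carrying out the ups and the downs at all levels of $\cB$. The reserves are not used here. If $\cB\neq\varnothing$, let $x^{\cB,t}$ be defined in the same way, except that only the first $t$ downs are carried out at level $\min\cB$. Let $p_j$ be the right end of $\Gamma_j$.

\begin{defn}
A non-empty set $\cB$ of active levels is \emph{bad} if $x^{\cB}$ is not optimal on $(p_{\min\cB},N]$.
\end{defn}

Let $\cE$ be the event that $x$ is regular and that the following holds for all $\cB$ and $t$: if $x^{\cB,t}$ is optimal on $(p_{\min\cB},N]$, then it is optimal on $\Gamma_{\min\cB}\cup(p_{\min\cB},N]$. For given $\cB$ and $t$, at most one of the possible reserves violates this, and $x^{\cB,t}$ does not depend on the reserves. Since $2^J(m+1)=o(n^{1/24})$, we have $\Pr[\cE]=1-o(1)$.

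\begin{proposition}\label{prop:bad}
Let $Z$ be the number of inclusion-minimal bad sets. Then $\E[Z\mathbf 1_{\cE}]\leq J/50$.
\end{proposition}
\begin{proof}
We turn a minimal bad set into an optimal configuration in which the gap changes abruptly near the branch. We then show that such configurations are rare.

\textbf{Constructing an optimal configuration.}
Suppose that $\cE$ holds and that $\cB$ is minimal bad. Put $i=\min\cB$ and $i'=\max\cB$. Because $\cB\setminus\{i\}$ is not bad, $x^{\cB,0}$ is optimal on $(p_i,N]$. Let $t<m$ be the largest integer for which $x^{\cB,t}$ is optimal on $(p_i,N]$.

Starting from $x$, go through the levels $j\in\cB$ in decreasing order. At each of them, raise the configuration and then carry out the downs; at level $i$, carry out only the first $t$ downs. Assume for now that no raising fails.

We claim that the configuration $y_j$ obtained after level $j$ is optimal. By induction, it was optimal after the raising. So $y_j$ is optimal from $0$ up to the right end of $G_+$. It is also optimal from the left end of $\Gamma_j$ up to $N$. Indeed, on that interval it arises by steps from $x^{\cB\cap[j,J)}$ if $j>i$, and from $x^{\cB,t}$ if $j=i$. These configurations are optimal there, by the minimality of $\cB$, the choice of $t$, and $\cE$. The two intervals overlap in $I_j$. By \eqref{eq:target} and \eqref{eq:gap},
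\begin{equation}\label{eq:large}
	g(y_j;I_j)\geq\delta m\sigma\geq4\sigma>0,
\end{equation}
where $\sigma$ is the size in the plan at level $j$. Lemma~\ref{lem:glue} now proves the claim.

\textbf{The gap drops.}
Put $y=y_i$, and let $\sigma$ refer to level $i$. Let $y^*$ be obtained from $y$ by the next down, which takes place in a child $c$ of $v_{i+1}$. On $(p_i,N]$ the configuration $y^*$ agrees with $x^{\cB,t+1}$, and so it is not optimal there. On every interval that avoids the middle third of $c$, it agrees with $y$ and is optimal.

Suppose first that $i'=i$. By the definition of a move, $y^*$ is optimal on $c$. Apply Lemma~\ref{lem:glue} at the left third of $c$, and then at its right third. We find that $g(y^*;H)\leq0$ for one of these two thirds $H$. Put $H^+=v_{i+1}$.

Suppose next that $i'>i$. Let $H^+$ be the interval from the left end of $v_{i+1}$ to the right end of $v_{i'}$. Let $H$ be obtained from $H^+$ by removing the first two thirds of $v_{i+1}$. From $p_i$ to the right end of $v_{i'}$, the configuration $y^*$ arises by steps from $x^{\cB\setminus\{i'\}}$. As $\cB\setminus\{i'\}$ is not bad, $y^*$ is optimal on that interval. It is also optimal from the left end of $H$ to $N$. So again $g(y^*;H)\leq0$.

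In both cases $g(y;H)\leq\sigma$ by \eqref{eq:gap}, and $g(y;H^+)\geq4\sigma$ by \eqref{eq:large}. Writing $f(I)=\log(1+g(\,\cdot\,;I))$, we conclude that $y$ satisfies
\begin{equation}\label{eq:drop}
	f(H^+)-f(H)\geq\tfrac12 .
\end{equation}

\textbf{Drops are rare.}
Let $a(R)$ be the expectation of $f(I)$ for the random optimal configuration $x$ and a uniformly random interval $I$ of $R$ blocks. Each $v_j$, and each of its thirds, is within total variation distance $O(n^{-1/6})$ of such an interval. So for all of these intervals, the expectation of $f$ is within $n^{-1/7}$ of the corresponding value of $a$. For $j<J$, put
\[
	\xi_j=a(R_{j+1})-a(R_j/3)+10n^{-1/7}.
\]
Since $f$ is non-negative and monotone, these quantities telescope. By Lemma~\ref{lem:small},
\begin{equation}\label{eq:xi}
	\sum_{j<J}\xi_j\leq2a(R_J)+o(1)\leq2S+16\eps\log(1+n)+o(1)\leq C_K\eps J .
\end{equation}

If $i'=i$, there are $2K$ candidates for $H$. By Markov's inequality, $x$ satisfies \eqref{eq:drop} for one of them with probability at most $4K\xi_i$.

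If $i'>i$, then given $v_{i'}$ there are $K^{i'-i-1}$ equally likely and pairwise disjoint choices for $v_{i+1}$. All the resulting intervals $H$ and $H^+$ have the same right end. So the differences $f(H^+)-f(H)$ add up to at most $f(v_{i'})-f(\text{right third of }v_{i'})$. In both cases, $x$ satisfies \eqref{eq:drop} with probability at most $4K\cdot K^{-(i'-i)}\xi_{i'}$.

\textbf{Summing over $\cB$.}
Fix a set $\cB$ of levels. Also fix $Y$, the branch, the thresholds $\theta_j$ and the reserves. By \eqref{eq:cheap} and Lemma~\ref{lem:load}, the operation $x\mapsto y$ has weighted load at most $C_KK^{(|\cB|-1)/2}$. Here $C_K$ accounts for level $i$ and for the sum over $t$. The result $y$ is optimal and satisfies \eqref{eq:drop}. Averaging over the fixed data, we obtain
\[
	\Pr[\cE,\ \cB\text{ is minimal bad, no raising fails}]\leq C_K\,K^{(|\cB|-1)/2}\,K^{-(i'-i)}\,\xi_{i'} .
\]
By Lemma~\ref{lem:load}\ref{load:up}, the runs in which a raising fails contribute at most $C_K^J2^{-n^{1/24}}=o(1)$, even after summing over all $\cB$. For given $i$ and $i'$, the sum of $K^{(|\cB|-1)/2}$ over $\cB$ is at most $(1+\sqrt K)^{i'-i}$. Hence
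\[
	\E[Z\mathbf 1_{\cE}]\leq C_K\sum_{i'<J}\xi_{i'}\sum_{w\geq0}\Bigl(\frac{1+\sqrt K}{K}\Bigr)^w+o(1)\leq C_K\eps J\leq\frac J{50},
\]
by \eqref{eq:xi} and the choice of $\eps$.
\end{proof}

\subsection{The final count}
Let $\cA$ be obtained from the set of active levels by deleting the least element of every minimal bad set. Then $\cA$ is not bad. By \eqref{eq:active} and Proposition~\ref{prop:bad}, we have $\E|\cA|\geq J/20$. Therefore
\begin{equation}\label{eq:many}
	\Pr[\,|\cA|\geq J/40\,]\geq1/40 .
\end{equation}

Let $p$ be the left end of $v_0$. Let $\tilde x$ be obtained from $x$ by carrying out only the downs at the levels of $\cA$. On $(0,p]$ it agrees with $x$, and on $(p,N]$ it agrees with $x^{\cA}$. So $\tilde x$ is optimal on both intervals. It is therefore determined by its word and its pin $c_p$. Given $Y$ and the branch, there are at most $(n+1)(2k)^{2n}$ possibilities for $\tilde x$.

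Fix in addition the thresholds $\theta_j$ and the value of $\cA$. Since $q\leq1/2$, Lemma~\ref{lem:load}\ref{load:down} shows that the operation $x\mapsto\tilde x$ has load at most $(C_02^{-m/2})^{|\cA|}$. Every $x$ has probability at most $n(2k)^{-2n}$ by \eqref{eq:P}. Summing over $\tilde x$ and over the at most $2^J$ values of $\cA$, we get
\[
	\Pr[\,|\cA|\geq J/40\,]\leq2^J\,n(n+1)\,\bigl(C_02^{-m/2}\bigr)^{J/40}.
\]
Now $\log n\leq13J\log3K$ and $m\geq A\log K$. As $A$ and $K$ are large, the right side tends to $0$. This contradicts \eqref{eq:many}. So \eqref{eq:hyp} is false, and Theorem~\ref{thm:main} follows.\qed

\section{Arbitrary alphabets}\label{sec:log}
This section does not use the notation of Sections~\ref{sec:gaps}--\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $X\in[k]^n$ be uniform, and let $Y$ be an independent infinite random word. Put $r=\lfloor\frac13\log_kn\rfloor$. For $h\geq0$, let $L^h=\LCS(X,Y_{h+1}\dotsb Y_{h+n})$. Let $N_h$ count the indices $i\in\{0,\dots,n-r\}$ for which
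\begin{equation}\label{eq:spot}
	X_{i+1}\dotsb X_{i+r}=Y_{h+i+1}\dotsb Y_{h+i+r}.
\end{equation}
All the $N_h$ have the same variance $V$, and $V\leq nk^{-r}(1+2\sum_{d\geq1}k^{-d})\leq3nk^{-r}$. They are pairwise uncorrelated. Indeed, the equations \eqref{eq:spot} for two different shifts form a graph without cycles on the letters of $X$ and $Y$.

Let $\alpha=\Cov(L^0,N_0)/\sqrt V$. We have $\Cov(L^h,N_h)=\alpha\sqrt V$ and $|L^h-L^0|\leq h$. So $\Cov(L^0,N_h)\geq(\alpha-h)\sqrt V$. If $\alpha>0$, then the inequalities of Bessel and of Efron--Stein give
\[
	\alpha^3/3\leq\sum_{0\leq h\leq\alpha}(\alpha-h)^2\leq\Var L^0\leq n .
\]
In any case, $k^r\Cov(L^0,N_0)\leq(3n)^{1/3}(3nk^{r})^{1/2}\leq3n$.

On the other hand, condition on \eqref{eq:spot} with $h=0$ and a given $i$. Match these $r$ letters, and align the prefixes and the suffixes separately. This shows that the conditional mean of $L^0$ is at least $\E L_i+r+\E L_{n-r-i}$. That exceeds $\E L^0$ by at least $(1-\gamma)r-D_i-D_{n-r-i}$. Summing over $i$, we obtain
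\[
	(n-r+1)(1-\gamma)r-2\sum_{i\leq n}D_i\leq k^r\Cov(L^0,N_0)\leq3n .\qedhere
\]
\end{proof}

\section{Remarks}\label{sec:remarks}
\begin{itemize}[leftmargin=*]
\item The main use of the large alphabet is \ref{R2}. Two disjoint alignments share $O(rk^{-2/3})$ rows of a block, whereas each uses about $rk^{-1/2}$ of them. This is what makes the compensation in \eqref{eq:cheap} almost free. Over two letters, disjoint alignments share a constant fraction of their rows, and a different basic step seems to be needed. We expect Theorem~\ref{thm:main} to hold for all $k\geq2$.

\item Property \ref{R2} fails when $Y$ is periodic, since an alignment and its translate by one period use the same rows. This is consistent with the bounded deficits found in~\cite{BC}.

\item We have not tried to optimize $c$. The method can at most double the size of a move when the scale is multiplied by $3K$, so it cannot approach the exponent $1/3$. It also says nothing about upper bounds on $D_n$.
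\end{itemize}

\begin{thebibliography}{99}
\bibitem{Alexander} K.~S. Alexander. The rate of convergence of the mean length of the longest common subsequence. \emph{Ann. Appl. Probab.} 4 (1994), 1074--1082.
\bibitem{BSS} R.~Basu, V.~Sidoravicius and A.~Sly. Rotationally invariant first passage percolation: Breaking the $n/\log n$ variance barrier. arXiv:2604.01214.
\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm. First passage percolation has sublinear distance variance. \emph{Ann. Probab.} 31 (2003), 1970--1978.
\bibitem{vdBK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993), 56--80.
\bibitem{BPSW} J.~Briggs, A.~Parker, C.~Schwieder and C.~Wells. Frogs, hats and common subsequences. arXiv:2404.07285.
\bibitem{BC} B.~Bukh and C.~Cox. Periodic words, common subsequences and frogs. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:1912.03510.
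\bibitem{CS} V.~Chv\'atal and D.~Sankoff. Longest common subsequences of two random sequences. \emph{J. Appl. Probab.} 12 (1975), 306--315.
\bibitem{KLM} M.~Kiwi, M.~Loebl and J.~Matou\v{s}ek. Expected length of the longest common subsequence for large alphabets. \emph{Adv. Math.} 197 (2005), 480--498.
\bibitem{LM} J.~Lember and H.~Matzinger. Standard deviation of the longest common subsequence. \emph{Ann. Probab.} 37 (2009), 1192--1235.
\bibitem{Nakajima} S.~Nakajima. Divergence of non-random fluctuation in first passage percolation. \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{NP} C.~M. Newman and M.~S.~T. Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23 (1995), 977--1005.
\bibitem{WA} J.~Wehr and M.~Aizenman. Fluctuations of extensive functions of quenched random couplings. \emph{J. Stat. Phys.} 60 (1990), 287--306.
\end{thebibliography}

\end{document}
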